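\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\newcommand{\ha}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Existence and Uniqueness\\ of Nonsimple Multiple SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every link pattern carries exactly one multiple SLE$_\kappa$ law for $\kappa\in(0,6]$, and at most one for $\kappa\in(6,8)$. Apart from the basic properties of chordal SLE, the proof uses only reversibility and the boundary perturbation formula. Two commuting curves are obtained by deleting a boundary excursion from a single curve. Uniqueness is proved by showing that a Radon-Nikodym derivative is constant. One application of It\^o's formula then extends the existence to $\kappa\in(6,8)$.
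\end{abstract}

\section{Introduction}
Chordal SLE$_\kappa$ describes one interface of a critical planar model, and multiple SLE$_\kappa$ describes several. It consists of $N$ random curves that join $2N$ boundary points in a prescribed pattern, each curve being a chordal SLE$_\kappa$ in the domain left by the others. The basic question is whether this property is satisfied by exactly one law.

For $\kappa\le4$ the law was constructed in \cite{KL,PW} and shown to be unique in \cite{MS2,BPW}. For $\kappa\in(4,8)$ the curves may touch each other, and that construction fails. The case $N=2$ is treated in \cite{MSW,Wu}. Zhan \cite{Zhan} proved, for all $N$, existence for $\kappa\in(4,6]$ and uniqueness for $\kappa\in(4,8)$. His existence proof takes from \cite{Wu} the existence and uniqueness of $2$-SLE and the description of its marginals through hypergeometric SLE. His uniqueness proof steers a resampling chain through two families of tubes and appeals to the theory of irreducible Markov chains. Existence for all $\kappa\in(4,8)$ was later obtained by conformal welding of quantum surfaces \cite{AHSY}, by Coulomb gas integrals \cite{FLPW}, and from conformal loop ensembles \cite{AMY}. The uniqueness proofs in \cite{MS2,MSW,BPW,Zhan,AMY} all go through a Markov chain.

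We reprove Zhan's results (Theorems \ref{Thm-exist} and \ref{Thm-unique}) from facts about one chordal curve. No result on $2$-SLE is assumed, and no Markov chain or special function appears. The one deep input is the reversibility of chordal SLE \cite{MS3}, which \cite{Zhan} also uses. The proof rests on three observations.
\begin{itemize}
\item A $2$-SLE law can be computed from the event that its curves are disjoint. Consequently, if it exists, the two curves commute (Lemma \ref{Lem-identify}).
\item It does exist: remove a boundary excursion from one SLE curve and keep the two remaining pieces (Lemma \ref{Lem-two}).
\item The density of one multiple SLE measure with respect to its sum with another depends on none of the curves (Lemma \ref{Lem-unique}).
\end{itemize}
Section \ref{Sec-partition} is not needed for these theorems. It bounds the partition function for $\kappa\in(6,8)$, and so gives an elementary proof of existence in that range as well.

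Several ideas are borrowed. The cascade measure (\ref{cascade}), the passage from two curves to $N$ by transpositions, and the bound for $\kappa\le6$ are those of \cite{Zhan}, which builds on \cite{KL}. Producing several curves by a partial exploration and reversibility is in the spirit of \cite{MSW,MW,AMY}. Recovering a joint law from ratios of its conditional laws is a classical device in statistics \cite{Besag}.

\section{Preliminary}
\subsection{Measures and kernels}
For a $\sigma$-finite measure $\nu$ and a finite kernel $\mu$, we write $\nu(dx)\,\mu(x,dy)$ for the $\sigma$-finite measure they define on pairs $(x,y)$. All our spaces are standard Borel. We need the following remark.
\begin{itemize}
\item[(M)] Let $F(x,y)$ be bounded and measurable. Suppose that, outside a null set of a nonzero $\sigma$-finite measure, its value depends only on $x$. Then $F$ agrees a.e.\ with a measurable function of $x$.
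\end{itemize}
Indeed, under an equivalent probability measure, $F$ is a.s.\ constant given $x$, and so equals its conditional mean.

\subsection{Schramm-Loewner evolution}
Throughout, $\kappa\in(0,8)$. A \emph{domain} is simply connected with locally connected boundary, $\DD$ is the unit disc, and $\HH$ is the upper half-plane. Curves are taken modulo increasing reparametrization and are viewed in the prime end closure of their domain. An inclusion $V\subset D$ of domains extends continuously to the prime ends, by Beurling's estimate, so a curve of $V$ is also a curve of $D$. If finitely many curves with endpoints on $\pa D$ are removed from $D$, the remaining components are again domains.

Let $\eta$ be an SLE$_\kappa$ in $\HH$ from $0$ to $\infty$, with hulls $K_t$, Loewner maps $g_t$ and driving function $W_t=\sqrt\kappa B_t$. Put $X_t(u)=g_t(u)-W_t$. We use conformal invariance, the strong Markov property, and the following standard facts \cite{RS,Law}, which hold almost surely.
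\begin{itemize}
\item[(S1)] The curve is continuous, tends to $\infty$, never returns to $0$, and misses any given point of $\R\sem\{0\}$. It avoids any given compact interval in $\R\sem\{0\}$ with positive probability. If $\kappa\le4$, it meets $\R$ only at $0$. If $\kappa>4$, it hits $(0,\infty)$ at arbitrarily small times, and it hits every half-line $[p,\infty)$.
\item[(S2)] A real point that is not on $\eta[0,t]$, and is cut off from $\infty$ by $\eta[0,t]$, is never visited.
\item[(S3)] Let $\kappa>4$ and $0<u<v$, and let $T$ be the hitting time of $[u,\infty)$. If $\eta(T)>v$, then $X_t(v)\to0$ and $X_t(u)/X_t(v)\to1$ as $t\uparrow T$.
\end{itemize}
For the last limit, note that every path in $\HH\sem K_t$ from $[u,v]$ to the boundary arc $g_t^{-1}(-\infty,W_t]$ meets the shrinking set $\eta[t,T]$. So the extremal distance between these two arcs tends to $\infty$.

For a \emph{link} $\alpha=(a,b)$, that is, a pair of distinct prime ends of $D$, let $\mu^D_\alpha$ be the law of SLE$_\kappa$ in $D$ from $a$ to $b$. The first of our two cited inputs is \cite[Theorem 1.1]{MS3}.

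\begin{Proposition}[Reversibility]
For $\kappa\in(4,8)$, time reversal maps $\mu^D_{(a,b)}$ to $\mu^D_{(b,a)}$.
\end{Proposition}

Let $h=\frac{6-\kappa}{2\kappa}$. When $\pa D$ is analytic near $a$ and $b$, let $H^D_\alpha$ be the $h$-th power of the boundary Poisson kernel. It is determined by
\begin{equation}\label{covariance}
H^\HH_{(a,b)}=|a-b|^{-2h},\qquad H^D_{(a,b)}=|f'(a)f'(b)|^h\,H^{f(D)}_{(f(a),f(b))}
\end{equation}
for conformal $f$. If $\kappa\le6$, then $h\ge0$ and $H^D_\alpha$ is increasing in $D$. Put $Q^D_\alpha=H^D_\alpha\mu^D_\alpha$.

Let $m(A,B)$ be the Brownian loop measure of the loops in $\DD$ that meet both $A$ and $B$. It is finite when $A$ and $B$ are disjoint compact sets. The second input goes back to \cite{LSW}.

\begin{Proposition}[Boundary perturbation]\label{Prop-perturb}
Let $I\subset\pa\DD$ be a closed arc whose endpoints form the link $\alpha$. Let $V\subset\DD$ be a domain containing a neighborhood of $I$ in $\DD$, and let $K$ be the closure of $\DD\sem V$. On the set of curves that avoid $K$,
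$$Q^V_\alpha(d\eta)=e^{c_\kappa m(\eta,K)}\,Q^\DD_\alpha(d\eta),$$
where $c_\kappa$ is a real constant depending only on $\kappa$.
\end{Proposition}

See \cite[Lemmas 2.2 and 2.3]{BPW}. For $\kappa>4$ the formula is given there for curves confined to a subdomain at positive distance from $K$. Such subdomains exhaust the curves that avoid $K$.

\begin{Lemma}\label{Lem-near}
Let $I$ and $\alpha$ be as above, and let $B_\eps$ be the set of curves that stay within distance $\eps$ of $I$. Then $\mu^\DD_\alpha(B_\eps)>0$ for every $\eps>0$. If two domains $V,V'\subset\DD$ each contain a neighborhood of $I$, then $\mu^V_\alpha$ and $\mu^{V'}_\alpha$ are not mutually singular.
\end{Lemma}
\begin{proof}
Cut off from $\DD$, by a crosscut, a Jordan domain that contains a neighborhood of $I$ and lies within distance $\eps$ of $I$. By (S1), the SLE in this domain avoids the closed crosscut with positive probability. Proposition \ref{Prop-perturb} then gives $\mu^\DD_\alpha(B_\eps)>0$. It also shows that, for small $\eps$, both $\mu^V_\alpha$ and $\mu^{V'}_\alpha$ are equivalent to $\mu^\DD_\alpha$ on $B_\eps$.
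\end{proof}

\subsection{Multiple SLE}
A \emph{link pattern} of $D$ is a tuple $\alpha=(\alpha_1,\dots,\alpha_N)$ of links $\alpha_k=(a_k,b_k)$ whose $2N$ endpoints are distinct and can be joined by disjoint crosscuts. A link is a \emph{leaf} if one of the two boundary arcs between its endpoints contains no other marked point. Every link pattern has a leaf. By conformal invariance we may assume that $\pa D$ is analytic near the marked points.

Let $U=D\sem K$, where $K$ is a finite union of curves with endpoints on $\pa D$. Suppose that $K$ avoids $a_k,b_k$ and that these points lie on the boundary of one component $V$ of $U$. Then $\mu^U_{\alpha_k}$, $H^U_{\alpha_k}$, $Q^U_{\alpha_k}$ denote the corresponding objects in $V$. In all other cases they are $0$.

We write $\ha\eta_k$ for the tuple $(\eta_j)_{j\ne k}$. A tuple of curves also stands for the union of their ranges.

\begin{Definition}
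A nonzero measure $P$ on $N$-tuples of curves is an \emph{$N$-SLE$_\kappa$ measure} in $D$ with link pattern $\alpha$ if, for every $k$,
\begin{equation}\label{resample}
P=\nu_k(d\ha\eta_k)\,\mu^{D\sem\ha\eta_k}_{\alpha_k}(d\eta_k)
\end{equation}
for some $\sigma$-finite measure $\nu_k$ carried by the tuples with $\mu^{D\sem\ha\eta_k}_{\alpha_k}\ne0$. If $P$ is a probability measure, it is an \emph{$N$-SLE$_\kappa$ law}.
\end{Definition}

For a law, (\ref{resample}) is the usual requirement that $\eta_k$, given the other curves, be a chordal SLE$_\kappa$ in their complement.

\section{Existence}
Following \cite{Zhan}, we sample the curves one after another and define the $\sigma$-finite measure
\begin{equation}\label{cascade}
Q^U_\alpha=Q^U_{\alpha_1}(d\eta_1)\,Q^{U\sem\eta_1}_{\alpha_2}(d\eta_2)\cdots Q^{U\sem(\eta_1\cup\dots\cup\eta_{N-1})}_{\alpha_N}(d\eta_N).
\end{equation}
It factorizes over the components of $U$. By (\ref{covariance}), it is conformally covariant with weight $h$ at each marked point. It is built to satisfy (\ref{resample}) for $k=N$, so the point is to show that the order of sampling does not matter.

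We start with a link pattern of size two. The two orders give two measures on pairs $(\eta_1,\eta_2)$:
$$Q_{12}=Q^D_{\alpha_1}(d\eta_1)\,Q^{D\sem\eta_1}_{\alpha_2}(d\eta_2),\qquad Q_{21}=Q^D_{\alpha_2}(d\eta_2)\,Q^{D\sem\eta_2}_{\alpha_1}(d\eta_1).$$
Take $D=\DD$ and abbreviate $Q_j=Q^\DD_{\alpha_j}$. Let $I_j$ be the closed arc between $a_j$ and $b_j$ that avoids the other link. Then $Q^{\DD\sem\eta_1}_{\alpha_2}\ne0$ exactly when $\eta_1$ avoids $I_2$, and symmetrically.

Let $\Delta$ be the set of disjoint pairs, and let $Y=e^{c_\kappa m(\eta_1,\eta_2)}$. If $(\eta_1,\eta_2)\in\Delta$, then $\eta_1$ avoids $I_2$. Moreover, a loop that meets $\eta_2$ leaves the component of $\DD\sem\eta_1$ adjacent to $I_2$ if and only if it meets $\eta_1$. So Proposition \ref{Prop-perturb} gives
\begin{equation}\label{disjoint}
Q^{\DD\sem\eta_1}_{\alpha_2}(d\eta_2)=Y\,Q_2(d\eta_2),\qquad Q^{\DD\sem\eta_2}_{\alpha_1}(d\eta_1)=Y\,Q_1(d\eta_1)\qquad\text{on }\Delta.
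\end{equation}
In particular,
\begin{equation}\label{agree}
Q_{12}=Q_{21}=Y\cdot(Q_1\times Q_2)\qquad\text{on }\Delta.
\end{equation}
By Lemma \ref{Lem-near}, this common restriction is not zero.

\begin{Lemma}\label{Lem-identify}
If a $2$-SLE$_\kappa$ law $P$ with link pattern $\alpha$ exists, then $Q_{12}=Q_{21}$, and $P$ is a constant multiple of this measure.
\end{Lemma}
\begin{proof}
Divide the marginals of $P$ by $H^{\DD\sem\eta_1}_{\alpha_2}$ and $H^{\DD\sem\eta_2}_{\alpha_1}$ respectively. This gives $\sigma$-finite measures $\rho_1,\rho_2$ with
$$P=\rho_1(d\eta_1)\,Q^{\DD\sem\eta_1}_{\alpha_2}(d\eta_2)=\rho_2(d\eta_2)\,Q^{\DD\sem\eta_2}_{\alpha_1}(d\eta_1).$$
Restrict to $\Delta$, insert (\ref{disjoint}), and cancel $Y$. We get
$$\rho_1\times Q_2=Q_1\times\rho_2\qquad\text{on }\Delta.$$
Let $A_\eps=\{\eta_1:\dist(\eta_1,I_2)>\eps\}$, and let $B_\eps$ be the set of $\eta_2$ that stay within distance $\eps$ of $I_2$. Then $A_\eps\times B_\eps\subset\Delta$, and $0<Q_2(B_\eps)<\infty$ by Lemma \ref{Lem-near}. Hence $\rho_1=C_\eps Q_1$ on $A_\eps$, where $C_\eps=\rho_2(B_\eps)/Q_2(B_\eps)$.

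As $\eps\downarrow0$, the sets $A_\eps$ increase to the set of curves that avoid $I_2$, and $Q_1(A_\eps)$ becomes positive. So $C_\eps$ is eventually a constant $C$, and $P=CQ_{12}$. Since $P$ is a probability measure, $0<C<\infty$. Symmetrically $P=C'Q_{21}$, and (\ref{agree}) forces $C=C'$.
\end{proof}

\begin{Lemma}\label{Lem-two}
For $\kappa\in(4,8)$, a $2$-SLE$_\kappa$ law exists for every link pattern of size two.
\end{Lemma}
\begin{proof}
By reversibility, the orientation of the links is irrelevant. Up to orientation, each pattern is conformally equivalent to $((0,\infty),(r,1))$ in $\HH$, where $r\in(0,1)$ is its cross-ratio. Call $r$ \emph{good} if the law exists.

\medskip\noindent\emph{Step 1: there are arbitrarily small good values.}
Let $\eta$ be an SLE$_\kappa$ in $\HH$ from $0$ to $\infty$. For $p>0$, let $\sigma=\sigma_p$ be the time of its last visit to $[0,p]$, and $\tau=\tau_p$ the time of its first visit to $[p,\infty)$. Put $x=\eta(\sigma)$ and $y=\eta(\tau)$. By (S1), $0<x<p<y$ a.s.

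We check that $\sigma<\tau$ a.s. Otherwise the reversed curve, whose target is $0$, visits $y$ after it first reaches $x$. By (S2) for the reversed curve, this is possible only if $y\in\eta[\sigma,\infty)$. But $\eta[\tau,\infty)$ is an SLE started at $y$, so it does not return to $y$. (The point $y$ is a single prime end of $\HH\sem K_\tau$, because $\eta[0,\tau)$ avoids it.) We may therefore split $\eta$ into
$$\eta^-=\eta[0,\sigma],\qquad\gamma=\gamma_p=\eta[\sigma,\tau],\qquad\eta^+=\eta[\tau,\infty).$$

Fix $\eps\in(0,\frac1{10})$. By (S1) and the Markov property at $\tau_1$, the curve hits $(\eta(\tau_1),\infty)$ at times $t_n\downarrow\tau_1$. For every rational $p$ between $\eta(\tau_1)$ and $\eta(t_n)$ we have $\gamma_p\subset\eta[\tau_1,t_n]$. So a.s.\ $\diam\gamma_p<\eps$ for some rational $p>1$. We can thus fix $p>1$ such that the event $E=\{\diam\gamma<\eps\}$ has positive probability.

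On $E$, let $\Omega$ be the unbounded component of $\HH\sem\gamma$, with the marked prime ends $0,x,y,\infty$. Note that $\eta^-$ avoids $[y,\infty]$ and $\eta^+$ avoids $[0,x]$. Now $\tau$ is a stopping time for $\eta$, and $\sigma$ is one for the reversed curve. The Markov property in the two directions gives:
\begin{itemize}
\item given $\gamma$ and $\eta^-$, the curve $\eta^+$ has law $\mu^{\Omega\sem\eta^-}_{(y,\infty)}$;
\item given $\gamma$ and $\eta^+$, the curve $\eta^-$ has law $\mu^{\Omega\sem\eta^+}_{(0,x)}$.
\end{itemize}
So for a.e.\ $\gamma$ in $E$, the conditional law of $(\eta^-,\eta^+)$ given $\gamma$ is a $2$-SLE$_\kappa$ law in $\Omega$. Since $\gamma$ lies within distance $\eps$ of $p$, the hydrodynamically normalized map $g:\Omega\to\HH$ satisfies $|g(z)-z|\le3\eps$ \cite[Section 3.4]{Law}. We obtain the good cross-ratio
$$\frac{g(y)-g(x)}{g(y)-g(0)}\le\frac{7\eps}{1-6\eps}.$$

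\medskip\noindent\emph{Step 2: if $r$ is good, so is every $r'\in(r,1)$.}
Let $(\eta_1,\eta_2)$ be a $2$-SLE$_\kappa$ in $\HH$ with links $(0,\infty)$ and $(r,1)$. By Lemma \ref{Lem-identify}, the law of $\eta_1$ is absolutely continuous with respect to $\mu^\HH_{(0,\infty)}$, and $\eta_1$ avoids $[r,1]$. By (S3), the continuous process $X_t(r)/X_t(1)$ associated with $\eta_1$ runs from $r$ to $1$ before these points are swallowed. Let $S$ be the first time it equals $r'$. Condition on $\eta_1[0,S]$, and let $\eta_1',\eta_2'$ be the images of $\eta_1[S,\infty),\eta_2$ under $z\mapsto X_S(z)/X_S(1)$.

Given $\eta_1'$, we know all of $\eta_1$, so $\eta_2'$ has law $\mu^{\HH\sem\eta_1'}_{(r',1)}$. Since $\eta_1'$ visits $0$ only once, $0$ is at most one prime end of the domain of $\eta_2'$, and $\eta_2'$ a.s.\ misses it. Given $\eta_2'$, the Markov property at time $S$ of the SLE in $\HH\sem\eta_2$ shows that $\eta_1'$ has law $\mu^{\HH\sem\eta_2'}_{(0,\infty)}$. So $r'$ is good.

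\medskip
The two steps together show that every $r\in(0,1)$ is good.
\end{proof}

\begin{Lemma}\label{Lem-commute}
For every $\kappa\in(0,8)$, the measure $Q^U_\alpha$ does not depend on the order in which the links are sampled.
\end{Lemma}
\begin{proof}
It suffices to exchange two consecutive links. This changes only the two corresponding factors in (\ref{cascade}), so we may assume $N=2$. If $Q^U_{\alpha_1}$ or $Q^U_{\alpha_2}$ is zero, or if the links interlace on the boundary of one component of $U$, both orders give zero. If the links belong to different components, both give $Q^U_{\alpha_1}\times Q^U_{\alpha_2}$.

Otherwise $\alpha$ is a link pattern of one component, which by covariance we take to be $\DD$. For $\kappa\le4$, both $Q_{12}$ and $Q_{21}$ are carried by $\Delta$, and (\ref{agree}) applies. For $\kappa>4$, combine Lemmas \ref{Lem-identify} and \ref{Lem-two}.
\end{proof}

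\begin{Theorem}[Existence]\label{Thm-exist}
Let $\kappa\in(0,8)$, and let $\alpha$ be a link pattern of $D$. Then $Q^D_\alpha$ is an $N$-SLE$_\kappa$ measure. If $\kappa\le6$, it is finite, and so $Q^D_\alpha/|Q^D_\alpha|$ is an $N$-SLE$_\kappa$ law.
\end{Theorem}
\begin{proof}
By Lemma \ref{Lem-commute} we may sample $\eta_k$ last. This gives (\ref{resample}), with $\nu_k$ the cascade measure of the other links weighted by $H^{D\sem\ha\eta_k}_{\alpha_k}$.

To see that $Q^D_\alpha\ne0$, take $D=\DD$ and sample a leaf first. By Lemma \ref{Lem-near}, with positive probability its curve stays so close to its boundary arc that the other links form a link pattern of a single complementary component. The claim follows by induction on $N$.

If $\kappa\le6$, the $k$-th factor in (\ref{cascade}) has mass at most $H^D_{\alpha_k}$, so $|Q^D_\alpha|\le\prod_kH^D_{\alpha_k}<\infty$.
\end{proof}

For an open set with several components, as allowed in \cite{Zhan}, one takes the product of these measures over the components.

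\section{Uniqueness}
\begin{Lemma}\label{Lem-unique}
For $\kappa\in(0,8)$, any two $N$-SLE$_\kappa$ measures $P,P'$ in $D$ with the same link pattern are proportional.
\end{Lemma}
\begin{proof}
Number the links so that $\alpha_k$ is a leaf of $(\alpha_k,\dots,\alpha_N)$ for every $k$. Let $\nu_k,\nu_k'$ be the measures in (\ref{resample}) for $P,P'$. Put
$$R=P+P',\qquad f=\frac{dP}{dR},\qquad\lambda_k=\nu_k+\nu_k',\qquad f_k=\frac{d\nu_k}{d\lambda_k}.$$
Since $P$ and $P'$ have the same kernel in (\ref{resample}), we have $f=f_k(\ha\eta_k)$ $R$-a.e.\ for every $k$.

We show by downward induction on $k=N,\dots,0$ that $f$ agrees $R$-a.e.\ with a measurable function of $(\eta_1,\dots,\eta_k)$. The case $k=N$ is trivial, and the case $k=0$ is the lemma. Assume the statement for some $k\ge1$. Write
$$\xi=(\eta_1,\dots,\eta_{k-1}),\qquad\zeta=(\eta_{k+1},\dots,\eta_N),\qquad\mu_{\xi,\zeta}=\mu^{D\sem(\xi\cup\zeta)}_{\alpha_k},$$
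and $f=F(\xi,\eta_k)$. For $\lambda_k$-a.e.\ $(\xi,\zeta)$,
\begin{equation}\label{constant}
F(\xi,\cdot)=f_k(\xi,\zeta)\qquad\mu_{\xi,\zeta}\text{-a.s.}
\end{equation}

Let $D_\xi$ be the component of $D\sem\xi$ adjacent to $a_k$ and $b_k$, and identify it conformally with $\DD$. The marked points on its boundary keep their cyclic order. So one of its two closed boundary arcs between $a_k$ and $b_k$ contains no point of $\alpha_{k+1},\dots,\alpha_N$. Call this arc $I$. It can be chosen from $\xi$ alone.

Let $V\subset D_\xi$ be the domain in which $\mu_{\xi,\zeta}$ is defined. We claim that, for $\lambda_k$-a.e.\ $(\xi,\zeta)$, it contains a neighborhood of $I$ in $D_\xi$. By (\ref{resample}), each $\eta_j$ with $j>k$ is a curve of a single component of $D\sem\xi$. If that component is not $D_\xi$, then $\eta_j$ does not meet $D_\xi$. If it is $D_\xi$, then $\eta_j$ starts off $I$ and avoids a closed crosscut of $V$ from $a_k$ to $b_k$, so it avoids $I$. The claim follows by compactness.

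Now take two tuples $(\xi,\zeta)$ and $(\xi,\zeta')$ that satisfy both (\ref{constant}) and the claim. By Lemma \ref{Lem-near} in $D_\xi$, the laws $\mu_{\xi,\zeta}$ and $\mu_{\xi,\zeta'}$ are not mutually singular. Hence $f_k(\xi,\zeta)=f_k(\xi,\zeta')$. By (M), $f_k$ agrees $\lambda_k$-a.e.\ with a measurable function of $\xi$. Since $f=f_k$ $R$-a.e., the induction step is complete.
\end{proof}

By Theorem \ref{Thm-exist} we may take $P'=Q^D_\alpha$, which gives the following.

\begin{Theorem}[Uniqueness]\label{Thm-unique}
Let $\kappa\in(0,8)$, and let $\alpha$ be a link pattern of $D$. There is at most one $N$-SLE$_\kappa$ law in $D$ with link pattern $\alpha$. If there is one, then $Q^D_\alpha$ is finite and the law is $Q^D_\alpha/|Q^D_\alpha|$.
\end{Theorem}

\section{Partition function}\label{Sec-partition}
Let $H^U_\alpha=|Q^U_\alpha|$. For $\kappa\in(6,8)$, existence now depends only on the finiteness of $H^D_\alpha$, which is known from \cite{AHSY,FLPW}. We prove it directly. List the marked points in cyclic order as $x_1,\dots,x_{2N}$, and put
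$$Z^D(x_1,\dots,x_{2N})=\prod_{i<j}\big(H^D_{(x_i,x_j)}\big)^{(-1)^{j-i+1}}.$$
In $\HH$ this is a power of an alternating product that also appears in \cite{PW}. The exponents at each point add up to $1$, so $Z^D$ has the same conformal covariance as $H^D_\alpha$.

\begin{Lemma}\label{Lem-bound}
If $\kappa\in(6,8)$, then $H^D_\alpha\le Z^D(x_1,\dots,x_{2N})$.
\end{Lemma}
\begin{proof}
We use induction on $N$. For $N=1$ there is equality. Let $N\ge2$. By Lemma \ref{Lem-commute}, covariance and reflection, we may assume that $D=\HH$, that $\alpha_1=(0,\infty)$ is a leaf, and that the other links form a pattern $\alpha'$ on points $0<u_1<\dots<u_n$, where $n=2N-2$. Using the chart $-1/z$ at $\infty$, we have $H^\HH_{(u,\infty)}=1$. Hence $H^\HH_\alpha=\EE[H^{\HH\sem\eta}_{\alpha'}]$, where $\eta$ is an SLE$_\kappa$ from $0$ to $\infty$.

Let $T$ be the hitting time of $[u_1,\infty)$. Put $\beta=-2h>0$, $s_j=(-1)^{j+1}$ and $X^j_t=X_t(u_j)$. For $t<T$ define
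$$M_t=\prod_jg_t'(u_j)^h\prod_j(X^j_t)^{\beta s_j}\prod_{i<j}(X^j_t-X^i_t)^{-\beta s_is_j}.$$
Then $M_0=Z^\HH(0,u_1,\dots,u_n,\infty)$. The Loewner equation gives
\begin{gather*}
d\log g_t'(u_j)=-\frac{2\,dt}{(X^j_t)^2},\qquad d\log(X^j_t-X^i_t)=-\frac{2\,dt}{X^i_tX^j_t},\\
d\log X^j_t=\frac{(4-\kappa)\,dt}{2(X^j_t)^2}-\frac{\sqrt\kappa\,dB_t}{X^j_t}.
\end{gather*}
With $A_1=\sum_js_j/X^j_t$ and $A_2=\sum_js_j/(X^j_t)^2$, It\^o's formula yields
$$\frac{dM_t}{M_t}=-\beta\sqrt\kappa\,A_1\,dB_t+\frac{\beta(\kappa-4)}2\,(A_1^2-A_2)\,dt.$$
The set $J=\bigcup_i[1/X^{2i}_t,1/X^{2i-1}_t]\subset(0,\infty)$ has length $A_1$. Therefore
$$A_2=\int_J2y\,dy\ge\int_0^{A_1}2y\,dy=A_1^2,$$
which is a case of Szeg\H{o}'s inequality for alternating sums. So $M$ is a positive local supermartingale on $[0,T)$, and $\EE[M_{T-}]\le M_0$. It remains to show that
\begin{equation}\label{atT}
\EE\big[H^{\HH\sem\eta}_{\alpha'}\,\big|\,\eta[0,T]\big]\le M_{T-}.
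\end{equation}

Let $u_1,\dots,u_\ell$ be the points to the left of $\eta(T)$. They are adjacent to one bounded component $V$ of $\HH\sem\eta[0,T]$. If some link joins one of them to a point $u_j$ with $j>\ell$, the left side of (\ref{atT}) is zero. Otherwise $\ell\ge2$ is even, and $\alpha'$ splits into a pattern $\alpha^-$ on $u_1,\dots,u_\ell$ and a pattern $\alpha^+$ on the remaining points. By the Markov property, the left side of (\ref{atT}) equals
$$H^V_{\alpha^-}\cdot\prod_{j>\ell}g_T'(u_j)^h\cdot H^\HH_{((0,\infty),X_T(\alpha^+))}.$$
Both patterns here have fewer than $N$ links. By induction, this is at most
\begin{equation}\label{limit}
Z^V(u_1,\dots,u_\ell)\cdot\prod_{j>\ell}g_T'(u_j)^h\cdot Z^\HH(0,X^{\ell+1}_T,\dots,X^n_T,\infty).
\end{equation}
On the other hand, for $t<T$,
\begin{align*}
M_t={}&Z^{\HH\sem K_t}(u_1,\dots,u_\ell)\cdot\prod_{j>\ell}g_t'(u_j)^h\cdot Z^\HH(0,X^{\ell+1}_t,\dots,X^n_t,\infty)\\
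&\times\prod_{i\le\ell}(X^i_t)^{\beta s_i}\prod_{i\le\ell<j}(X^j_t-X^i_t)^{-\beta s_is_j}.
\end{align*}
As $t\uparrow T$, the domains $\HH\sem K_t$ converge to $V$ in the Carath\'eodory sense, seen from a point of $V$, and they agree with $V$ near $[u_1,u_\ell]$. So the first line tends to (\ref{limit}). The second line tends to $1$ by (S3), because $\sum_{i\le\ell}s_i=0$. This proves (\ref{atT}).
\end{proof}

Theorems \ref{Thm-exist} and \ref{Thm-unique} and Lemma \ref{Lem-bound} together cover the whole range of $\kappa$.

\begin{Theorem}
For every $\kappa\in(0,8)$ and every link pattern $\alpha$ of $D$, the measure $Q^D_\alpha$ is finite, and $Q^D_\alpha/|Q^D_\alpha|$ is the unique $N$-SLE$_\kappa$ law in $D$ with link pattern $\alpha$.
\end{Theorem}

\begin{thebibliography}{99}
\bibitem{AMY} V. Ambrosio, J. Miller and Y. Yuan. Multiple SLE$_\kappa$ from CLE$_\kappa$. arXiv:2503.08958.
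\bibitem{AHSY} M. Ang, N. Holden, X. Sun and P. Yu. Conformal welding of quantum disks and multiple SLE: the non-simple case. arXiv:2310.20583.
\bibitem{BPW} V. Beffara, E. Peltola and H. Wu. On the uniqueness of global multiple SLEs. \emph{Ann. Probab.} 49 (2021), 400--434.
\bibitem{Besag} J. Besag. Spatial interaction and the statistical analysis of lattice systems. \emph{J. Roy. Statist. Soc. Ser. B} 36 (1974), 192--236.
\bibitem{FLPW} Y. Feng, M. Liu, E. Peltola and H. Wu. Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions. arXiv:2406.06522.
\bibitem{KL} M. Kozdron and G. Lawler. The configurational measure on mutually avoiding SLE paths. \emph{Fields Inst. Commun.} 50 (2007), 199--224.
\bibitem{Law} G. Lawler. \emph{Conformally Invariant Processes in the Plane}. Amer. Math. Soc., 2005.
\bibitem{LSW} G. Lawler, O. Schramm and W. Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16 (2003), 917--955.
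\bibitem{MS2} J. Miller and S. Sheffield. Imaginary geometry II: reversibility of SLE$_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$. \emph{Ann. Probab.} 44 (2016), 1647--1722.
\bibitem{MS3} J. Miller and S. Sheffield. Imaginary geometry III: reversibility of SLE$_\kappa$ for $\kappa\in(4,8)$. \emph{Ann. of Math.} 184 (2016), 455--486.
\bibitem{MSW} J. Miller, S. Sheffield and W. Werner. Non-simple SLE curves are not determined by their range. \emph{J. Eur. Math. Soc.} 22 (2020), 669--716.
\bibitem{MW} J. Miller and W. Werner. Connection probabilities for conformal loop ensembles. \emph{Comm. Math. Phys.} 362 (2018), 415--453.
\bibitem{PW} E. Peltola and H. Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. \emph{Comm. Math. Phys.} 366 (2019), 469--536.
\bibitem{RS} S. Rohde and O. Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005), 883--924.
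\bibitem{Wu} H. Wu. Hypergeometric SLE: conformal Markov characterization and applications. \emph{Comm. Math. Phys.} 374 (2020), 433--484.
\bibitem{Zhan} D. Zhan. Existence and uniqueness of nonsimple multiple SLE. arXiv:2308.13886.
\end{thebibliography}

\end{document}
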